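# Subshifts, Few Subpowers, and Quantifier Elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the monadic second-order formulas on $\mathbb Z^d$ whose quantifier-free part is a conjunction of constraints from a fixed finite language. If the language has few subpowers, then all second-order quantifiers can be eliminated, however many times they alternate. The subshift is then defined by a universal first-order formula with Presburger conditions on the positions. For every other language, this fails already for existential formulas. The result contrasts with the unrestricted logic, where one alternation gives all effectively closed subshifts.

**Keywords:** subshift, MSO logic, quantifier elimination, few subpowers, semilinear set

## 1 Introduction

A subshift is a set of colorings of $\mathbb Z^d$ that avoid some forbidden patterns. Jeandel and Theyssier [14] described two-dimensional subshifts by monadic second-order (MSO) formulas with universal first-order quantifiers. They showed that existential set quantifiers give exactly the sofic shifts. Törmä [21] proved that the prefix $\forall\exists$ gives all effectively closed subshifts, so the alternation hierarchy collapses. Pallen and Törmä [18] studied formulas with arbitrary first-order parts. In these logics the quantifiers simulate computation, and the subshifts they define have little structure in common.

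Subshifts with a cellwise algebraic operation can behave very differently. Group shifts are of finite type by a theorem of Kitchens and Schmidt [16], and Béaur and Kari [6] showed how to compute their projections. Salo and Törmä [20] considered other operations, especially those of lattices. Periodic constraint problems over restricted sets of relations were studied by Chen [9]. This suggests asking which local relations give the set quantifiers their power, and which allow them to be removed.

In this article we answer this question for every finite set of relations. The dividing line is the property of having *few subpowers* [7, 13]. It holds for systems of linear equations, for cosets in finite groups, for 2-SAT, and for many mixtures of these. In this case the whole hierarchy collapses to first-order formulas with semilinear conditions on the positions, and all its subshifts have polynomial-time languages. In every other case, some existential formula defines a subshift that cannot be described by forbidden patterns with a bounded number of cells.

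The main step is the elimination of an existential quantifier. We show that every forbidden pattern of a projection is accounted for by finitely many local rules and by tree-shaped deductions from a bounded number of cells. The first half of the argument applies Dickson's lemma to the *forks* of [7], following the use of well-quasi-orders by Aichinger, Mayr and McKenzie [1]. The second half adapts the absorption method of Barto and Kozik [3, 4]; see also [5, 17]. They are joined by an operation that is built from three configurations of the subshift and acts like a near-unanimity operation on one given pattern. The converse rests on a theorem of Barto [2].

## 2 Preliminary Definitions

### 2.1 Patterns and Subshifts

Fix $d\ge1$ and a finite alphabet $B$. The elements of $\mathbb Z^d$ are *cells*. A *pattern* is a map from a finite set of cells to $B$, and a *configuration* is an element of $B^{\mathbb Z^d}$. A *subshift* is a closed and translation invariant set of configurations. Its *language* $\mathcal B(\mathsf X)$ consists of the restrictions of its configurations to finite sets.

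A subset of $\mathbb Z^N$ is *semilinear* if it is a finite union of sets $v_0+\mathbb Nv_1+\dots+\mathbb Nv_j$. These are exactly the sets definable in Presburger arithmetic [12]. A *guard* is a semilinear set $S\subset(\mathbb Z^d)^r$ that is invariant under adding the same vector to all $r$ components.

A *constraint* over $B$ is a pair $(R,S)$, where $R\subset B^r$ and $S\subset(\mathbb Z^d)^r$ is a guard. A configuration $x$ satisfies it if
$$\forall n_1\cdots\forall n_r\ \big((n_1,\dots,n_r)\in S\Longrightarrow (x_{n_1},\dots,x_{n_r})\in R\big).$$
A subshift is *semilinear* if it is defined by finitely many constraints. It has *bounded arity* if it is defined by forbidden patterns with a bounded number of cells, arbitrarily far apart. Shifts of finite type are semilinear, and semilinear subshifts have bounded arity.

### 2.2 Logical Formulas

A *constraint language* is a finite set $\Gamma$ of relations on a finite set $A$. We always assume that it contains equality. Second-order variables range over $A^{\mathbb Z^d}$. A *$\Gamma$-formula* with free variables $X_1,\dots,X_m$ has the form
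$$\psi=Q_1Y_1\cdots Q_sY_s\ \phi,$$
where the $Q_i$ are quantifiers and $\phi$ is a finite conjunction of formulas
$$\forall n_1\cdots\forall n_r\ \big((n_1,\dots,n_r)\in S\Longrightarrow R(V_1(n_1),\dots,V_r(n_r))\big).$$
Here $R\in\Gamma$, $S$ is a guard, and the $V_i$ are second-order variables. The values of the free variables that satisfy $\psi$ form a subshift $\mathsf X_\psi$ over the alphabet $A^m$.

The formula is *local* if each of its guards consists of the translates of one tuple, and *existential* if every $Q_i$ is $\exists$. For $d=2$, local formulas belong to the hierarchy of [14, 21].

### 2.3 Universal Algebra

Operations on $A$ act on tuples coordinatewise. A *polymorphism* of $\Gamma$ is an operation under which every relation of $\Gamma$ is closed. An operation $f$ is *idempotent* if $f(a,\dots,a)=a$ for all $a$.

Let $k\ge2$. A *$k$-edge operation* is a $(k+1)$-ary operation $e$ such that
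$$e(x,x,y,y,\dots,y)=e(x,y,x,y,\dots,y)=y,$$
and $e(y,\dots,y,x,y,\dots,y)=y$ whenever $x$ is in position $4$ or later. We say that $\Gamma$ has *few subpowers* if it has a $k$-edge polymorphism for some $k$. See [7] for the counting property behind the name. Mal'cev operations, such as $xy^{-1}z$ in a group, yield edge operations. So do near-unanimity operations, such as the Boolean majority.

Write $\bar y^{\,i,z}$ for the $k$-tuple with $z$ in position $i$ and $y$ elsewhere. For $1\le j<k$, a *$(j,k-j)$-parallelogram operation* is a $(k+3)$-ary operation $P$ with
$$P(x,x,y;\bar y^{\,i,z})=y\quad(i\le j),\qquad P(y,x,x;\bar y^{\,i,z})=y\quad(i>j).$$

We use the following results.

**(A1)** [7, 15] A language has a $k$-edge polymorphism if and only if it has a $(j,k-j)$-parallelogram polymorphism for some $j$, and then it has one for every $j$.

**(A2)** [13] The constraint satisfaction problem of a finite language with few subpowers is solvable in polynomial time.

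**(A3)** [2] If the algebra of all polymorphisms of a finite language generates a congruence modular variety, then the language has few subpowers.

**(A4)** [10] Let $F$ be the free algebra of a variety on $g_1,g_2,g_3,g_4$. Let $\alpha$, $\beta$ and $\gamma$ be the congruences generated by $\{(g_1,g_2),(g_3,g_4)\}$, $\{(g_1,g_4),(g_2,g_3)\}$ and $\{(g_2,g_3)\}$, respectively. The variety is congruence modular if and only if $(g_1,g_4)\in\gamma\vee(\alpha\wedge\beta)$.

**(A5)** [8, 11] A nonempty relation that is closed under all polymorphisms of a finite language is definable from that language using equality, conjunction and existential quantification.

## 3 Hierarchies over a Constraint Language

Counting the alternations in the prefix divides the $\Gamma$-definable subshifts into levels. Our main result determines when the quantifiers can be removed from all of them.

**Theorem 1.** *Let $d\ge1$ and let $\Gamma$ be a constraint language. The following are equivalent.*

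1. *$\Gamma$ has few subpowers.*
2. *Every $\Gamma$-formula defines a semilinear subshift.*
3. *Every local existential $\Gamma$-formula defines a subshift of bounded arity.*

It is clear that 2 implies 3. The other implications are proved in Sections 5 and 6. The first example below shows that semilinear sets are needed even for local formulas. The second shows that we cannot simply list all small forbidden patterns.

**Example 1.** The Boolean relations $a\le b$ and $\neg(a\wedge b)$ are closed under majority. The formula
$$\exists Y\,\forall n\ \Big(X(n)\le Y(n)\ \wedge\ \bigwedge_{i=1}^jY(n)\le Y(n+v_i)\ \wedge\ \neg\big(Y(n)\wedge X(n+v_0)\big)\Big)$$
forbids two letters $1$ whose difference lies in $v_0+\mathbb Nv_1+\dots+\mathbb Nv_j$. Taking conjunctions, we can forbid any semilinear set of differences. The set $\mathbb Z^d\setminus\{0\}$ gives the sunny side up shift.

**Example 2.** The Ledrappier shift $\mathsf L$ is defined by $x_n+x_{n+(1,0)}+x_{n+(0,1)}=0$ over $\mathbb F_2$. For $h\ge1$, the polynomial $1+a+b$ divides $1+a^h+b^h$ if and only if $h$ is a power of two, and it divides no nonzero sum of at most two monomials. Hence the letters $1,1,1$ can occur at $(0,0),(h,0),(0,h)$ exactly when $h$ is not a power of two. The positions of the forbidden three-cell patterns of $\mathsf L$ are therefore not semilinear.

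We need one operation that combines all the parallelogram identities.

**Lemma 1.** *If $\Gamma$ has a $k$-edge polymorphism, then it has a polymorphism $U$ such that*
$$U(x,x,y;\bar y^{\,i,z})=y=U(y,x,x;\bar y^{\,i,z})\qquad\text{for all }1\le i\le k.\tag{1}$$

*Proof.* List the required arguments of $U$, for all $i$ and all $x,y,z\in A$, as the rows of a matrix. Let $I_1$ and $I_2$ index the rows of the first and second kind. Denote the columns by $r_1,r_2,r_3,c_1,\dots,c_k$, and the column of required values by $t$. Let $R$ be the set of images of the $k+3$ columns under $(k+3)$-ary polymorphisms. It is closed under all polymorphisms, and we must show $t\in R$.

We prove by induction on $|J|$ that some element of $R$ agrees with $t$ on a given set $J$ of rows. If $|J|<k$, some $c_i$ does. If $J\subset I_1$ or $J\subset I_2$, then $r_3$ or $r_1$ does. Otherwise, choose $k$ distinct rows of $J$ so that the first $j$ are in $I_1$ and the rest are in $I_2$, where $1\le j<k$. By induction, some $t_i\in R$ agrees with $t$ on $J$ except possibly at the $i$th chosen row. For the $(j,k-j)$-parallelogram polymorphism $P$ given by (A1), the tuple $P(r_1,r_2,r_3;t_1,\dots,t_k)$ agrees with $t$ on $J$. ∎

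Until the end of Section 5, we fix such an operation $U$. It is idempotent. Our alphabets are powers of $A$, and a relation is called *closed* if it is closed under $U$. A subshift is *$U$-semilinear* if it is defined by finitely many constraints with closed relations. Every $\Gamma$-formula without second-order quantifiers defines such a subshift.

Universal quantifiers are easy to remove.

**Lemma 2.** *If $\mathsf Z\subset(B\times B')^{\mathbb Z^d}$ is $U$-semilinear, then so is $\{x\mid\forall y:(x,y)\in\mathsf Z\}$.*

*Proof.* By splitting the guards, we may assume that in each constraint $(R,S)$ the equalities $n_i=n_j$ that hold are the same for all tuples of $S$. Replace $R$ by the set of those $\bar b\in B^r$ for which $((b_1,b'_1),\dots,(b_r,b'_r))\in R$ for every $\bar b'\in(B')^r$ satisfying these equalities. The new constraints define the required set. The new relations are closed, since $U$ is idempotent. ∎

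## 4 Absorption

This section concerns finite constraint problems. Lemmas 3 and 4 are variants of results and arguments in [3, 4, 5, 17]. We prove them in full, because the operation in our application depends on the variable and is not idempotent.

**Lemma 3.** *Let $u$ be an idempotent $k$-ary operation on a finite set $D$. Let $\rho\subset D^2$ be a digraph that contains a directed cycle. Suppose that $u$ maps $k$ pairs into $\rho$ whenever all of them are in $\rho$, except possibly for one pair of the form $(a,a)$. Then $\rho$ has a loop.*

*Proof.* Let $E\subset D$ be a minimal set that is closed under $u$ and contains a directed cycle. All walks below stay in $E$. Let $a$ lie on a cycle of length $\ell$. For $i=0,\dots,k-1$, consider the sequence that goes $i$ times around the cycle, pauses at $a$ for one step, and goes around $k-i$ more times. No two of these sequences pause at the same step. Applying $u$ to them gives a closed walk at $a$ of length $k\ell+1$. Hence there are closed walks at $a$ of all large lengths.

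Let $E_j$ be the set of endpoints of walks of length $j$ from $a$. It is nonempty and closed under $u$. For large $j$, it is the set of all vertices reachable from $a$. In the same way, the set of vertices from which $a$ is reachable is closed under $u$. The intersection of these two sets contains the cycle, so it equals $E$. Thus $E_j=E$ for all large $j$.

Suppose $E\ne\{a\}=E_0$, and take the last $j$ with $E_j\neq E$. As $E_j\subset E_{j+1}$, every vertex of $E_j$ has a predecessor in $E_j$. Then $E_j$ contains a cycle, contradicting the minimality of $E$. So $E=\{a\}$, and $(a,a)\in\rho$. ∎

An *instance* consists of variables and clauses. A variable $v$ has a finite set of values $A_v$. A clause $c$ has a scope $(v_1,\dots,v_r)$, possibly with repetitions, and a set of values $A_c\subset A_{v_1}\times\dots\times A_{v_r}$.

The variables and clauses are the *nodes* of a bipartite multigraph, which has one edge from $c$ to $v_i$ for each $i$. Along this edge, a tuple of $A_c$ is *adjacent* to its $i$th entry. A *solution* gives every node a value so that the values are adjacent along all edges. A *realization* of a walk is a sequence of values that are adjacent along its successive edges. For a walk $p$ and a set $E$ of values of its first node, $E+p$ is the set of last values of the realizations that start in $E$.

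The instance is *balanced* if the following hold.

- **(B1)** Every value of every variable occurs in a solution.
- **(B2)** Let $p$ and $q$ be closed walks at the same node, and write $a\to b$ if $b\in\{a\}+(pq)^j$ for some $j\ge0$. Then $\to$ is symmetric, and $b\in\{a\}+p$ implies $a\to b$.

An *operation of the instance* is a family of $k$-ary operations $u_v$ on the sets $A_v$ whose coordinatewise action preserves every $A_c$. We denote this action by $u_c$. A set $E\subset A_\nu$ is *absorbing* if $u_\nu(a_1,\dots,a_k)\in E$ whenever at most one $a_i\in A_\nu$ is outside $E$. A family of nonempty sets $D_\nu\subset A_\nu$ is *consistent* if, along every edge from $\nu$ to $\nu'$ and in both directions, every value in $D_\nu$ is adjacent to one in $D_{\nu'}$.

**Lemma 4.** *Let $u$ be an operation of a finite balanced instance, and let $D$ be a consistent family of absorbing sets. Then the instance has a solution with all values in $D$.*

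*Proof.* *Step 1: making $u$ idempotent.* The maps $e_\nu(a)=u_\nu(a,\dots,a)$ preserve adjacency and map $D_\nu$ into itself. Choose $N\ge1$ such that every $f_\nu=e_\nu^N$ satisfies $f_\nu\circ f_\nu=f_\nu$. Replace $A_\nu$, $D_\nu$ and $u_\nu$ by
$$f_\nu(A_\nu),\qquad f_\nu(D_\nu),\qquad e_\nu^{2N-1}\circ u_\nu.$$
The new operations are idempotent. The new family is consistent, absorbing, and contained in the old one. The maps $f_\nu$ send solutions and realizations to those of the new instance, and they fix its values. So the new instance is balanced.

We now assume that $u$ is idempotent, and that $D$ is minimal among the consistent families of absorbing sets. We write $E\oplus p$ for the analogue of $E+p$ in which realizations must stay in $D$.

*Step 2: if $p,q$ are closed walks at $\nu$, and $E,E'\subset D_\nu$ satisfy $E\oplus p=E'$ and $E'\oplus q=E$, then $E=E'$.* Let $\theta$ be the relation $b\in\{a\}\oplus pq$ on $D_\nu$. Some power $\theta^\ell$ is transitive. After replacing $q$ by $q(pq)^{\ell-1}$, we may assume that $\theta$ is transitive. By consistency, every value has a $\theta$-successor and a $\theta$-predecessor.

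Let $a\in E$, and choose $a'\in D_\nu$ with $a\in\{a'\}\oplus p$. By finiteness, there are $b$ and $b'$ with
$$a\mathrel\theta b\mathrel\theta b\qquad\text{and}\qquad b'\mathrel\theta b'\mathrel\theta a'.$$
Note that $b\in E$. In the notation of (B2) we have $b'\to a'\to a\to b$, and hence $b\to b'$. So some $(pq)^j$ has a realization from $b$ to $b'$, which may leave $D$.

For $i=1,\dots,k$, apply $u$ to the following $k$ realizations of $(pq)^j$. The first $i-1$ go from $b'$ to $b'$ inside $D$, the $i$th goes from $b$ to $b'$, and the rest go from $b$ to $b$ inside $D$. The result stays in $D$ by absorption. These $k$ results can be concatenated, and they lead from $u(b,\dots,b)=b$ to $u(b',\dots,b')=b'$. Therefore $b'\in E$, so $a'\in E$ and $a\in E'$. This proves $E\subset E'$, and the other inclusion is symmetric.

*Step 3: no $D_\nu$ has a nonempty proper subset that is absorbing.* Suppose otherwise, and consider all pairs $(\nu,E)$ where $E$ is such a subset. Let $\varepsilon$ be an edge from $\nu$ to $\nu'$. The set $E\oplus\varepsilon$ is nonempty by consistency. It is absorbing, because every value of $\nu'$ is adjacent to some value of $\nu$, by (B1). If it differs from $D_{\nu'}$, draw an arrow from $(\nu,E)$ to $(\nu',E\oplus\varepsilon)$.

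Take a strongly connected component of this finite digraph that no arrow leaves. By Step 2, it contains at most one pair $(\nu,E_\nu)$ for each node. Put $D'_\nu=E_\nu$ if there is such a pair, and $D'_\nu=D_\nu$ otherwise. For each edge $\varepsilon$ from $\nu$ to $\nu'$, the set $D'_\nu\oplus\varepsilon$ is either $D_{\nu'}$ or $E_{\nu'}$, so it contains $D'_{\nu'}$. Thus $D'$ is consistent, which contradicts the minimality of $D$.

*Step 4: constructing the solution.* Consider partitions of the edges in which the edges of each block meet the same variable. A *partial solution* for such a partition chooses a tuple of $D_c$ for every clause $c$, so that the edges of each block receive equal entries. One exists for the partition into singletons. We show that two blocks at the same variable $v$ can always be merged.

Applying $u$ to $k-1$ partial solutions and one solution of the instance gives a partial solution, and so does applying it to $k$ partial solutions. By (B1), the values that a block at $v$ takes in partial solutions form a nonempty absorbing subset of $D_v$. By Step 3, this subset is $D_v$.

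Let $\rho\subset D_v^2$ be the set of pairs of values taken by the two blocks. Both projections of $\rho$ equal $D_v$, so it contains a cycle. By (B1) again, it satisfies the other hypothesis of Lemma 3. Hence it has a loop, which gives a partial solution for the merged partition.

Eventually there is at most one block at each variable. Giving the variables that occur in no clause arbitrary values from $D$, we obtain the required solution. ∎

## 5 The Collapse

Let $C=B\times B'$, and let $\pi:C\to B$ be the projection, which we apply cellwise. Fix a nonempty $U$-semilinear subshift $\mathsf Z\subset C^{\mathbb Z^d}$, and put $\mathsf X=\pi(\mathsf Z)$. We show that $\mathsf X$ is $U$-semilinear. Note that both subshifts are closed under the cellwise action of $U$.

### 5.1 A Balanced Presentation

Let $C_0$ be the set of letters that occur in $\mathsf Z$. It is closed. For cells $n$ and $n'$, call $E,E'\subset C_0$ *equivalent at $(n,n')$* if
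$$z_n\in E\iff z_{n'}\in E'\qquad\text{for all }z\in\mathsf Z.$$
Let $\Lambda(n,n')$ be the set of pairs $(a,a')\in C_0^2$ that satisfy $a\in E\Leftrightarrow a'\in E'$ for all such $E$ and $E'$.

View $\rho=\{(z_n,z_{n'})\mid z\in\mathsf Z\}$ as a bipartite graph on two copies of $C_0$. Then $\Lambda(n,n')$ consists of the pairs that lie in the same component. It equals $\rho\circ(\rho^{-1}\circ\rho)^N$ for large $N$, so it is closed.

Let $K(E,E')$ be the set of $h\in\mathbb Z^d$ such that $E$ and $E'$ are equivalent at $(0,h)$. By translation invariance, $K(E',E')$ is a subgroup, and $K(E,E')$ is empty or a coset of it. Thus each value of $\Lambda$ is taken on a semilinear set of pairs $(n,n')$.

We may therefore split the guards and shrink the relations, without changing $\mathsf Z$, so that every constraint $(R,S)$ has a closed relation $R\subset C_0^r$ and satisfies
$$(a_i,a_j)\in\Lambda(n_i,n_j)\qquad\text{for all }\bar a\in R,\ \bar n\in S\text{ and }i,j.\tag{2}$$
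Let $\mathcal I$ be the following infinite instance. Its variables are the cells, each with value set $C_0$. For every constraint $(R,S)$ and every $\bar n\in S$, it has a clause with scope $\bar n$ and value set $R$. Its solutions are the configurations of $\mathsf Z$.

**Lemma 5.** *Every finite subinstance of $\mathcal I$ is balanced.*

*Proof.* Condition (B1) is witnessed by $\mathsf Z$. For (B2), let $\nu_0,\dots,\nu_\ell=\nu_0$ be the nodes of $pq$, where we may assume $\ell\geq1$. Fix a value $a$ of $\nu_0$, and put $E_0=\{b\mid a\to b\}$. Let $E_i$ be obtained from $E_0$ by following the first $i$ edges of $pq$. Then $E_\ell\subset E_0$.

Let $\mathsf Z_i$ be the set of configurations of $\mathsf Z$ whose value at $\nu_i$ is in $E_i$. We have $\mathsf Z_0\subset\dots\subset\mathsf Z_\ell\subset\mathsf Z_0$, so these sets are equal. If $\nu_i$ is a cell $n$, it follows that $E_i=\{z_n\mid z\in\mathsf Z_0\}$. Call this set $E(n)$. For any two cells $n,n'$ on the walk, $E(n)$ and $E(n')$ are equivalent at $(n,n')$.

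Let $c$ be a clause on the walk, with scope $\bar n$, and let $\bar a\in A_c$. By (2), the statements $a_j\in E(n_j)$, for those $n_j$ that lie on the walk, are all true or all false. Let $E(c)$ be the set of tuples for which they are true. If $\nu_i=c$ and $i\ge1$, then $E_i=E(c)$. If $\nu_0=c$, then $E(c)=E_\ell\subset E_0\subset E(c)$, where the last inclusion holds because $E_1=E(\nu_1)$.

Thus $E_i=E(\nu_i)$ for all $i$. In particular, $\{a\}+p\subset E(\nu_0)=E_0$, which is the second part of (B2). Moreover, a realization of $pq$ ends in $E_0$ only if it starts in $E_0$. So $b\to a$ implies $b\in E_0$, that is, $a\to b$. ∎

### 5.2 Tree Constraints

A *tree* is a finite instance whose graph is a tree, with its variables labeled by cells and its clauses by clauses of $\mathcal I$. The labeling must preserve scopes and value sets. Different variables may have the same label. Every configuration of $\mathsf Z$ induces a solution of every tree.

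Given a tree and a list of $r$ of its variables, called *marks*, consider the values of the marks in all solutions. Their images under $\pi$ form a closed relation $\tau\subset B^r$. Let $T(\tau)\subset(\mathbb Z^d)^r$ be the set of label tuples of the marks, taken over all marked trees that define $\tau$.

**Lemma 6.** *Each $T(\tau)$ is a guard, and $\mathsf X$ satisfies $(\tau,T(\tau))$.*

*Proof.* Only the semilinearity of $T(\tau)$ needs an argument. Consider trees with a root variable and with marks indexed by a set $I\subset\{1,\dots,r\}$. The *type* of such a tree consists of $I$ and the relation in $C_0\times B^I$ defined by the root and the marks. There are finitely many types. Its *vector* is the element of $(\mathbb Z^d)^r$ whose $i$th component is the label of the $i$th mark minus that of the root for $i\in I$, and is zero for $i\notin I$.

Rooted trees are generated by three rules.

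- Take a single variable. Its vector is zero.
- Identify the roots of two trees with disjoint sets of mark indices. The vectors are added.
- Take a clause from a constraint $(R,S)$, with scope $\bar n$. Make its $j_0$th variable an unmarked root. For each $j\neq j_0$, attach a rooted tree to its $j$th variable, with pairwise disjoint sets $I_j$ of mark indices. The vectors of these trees are added, together with the vector that has $n_j-n_{j_0}$ in the components of $I_j$. As $\bar n$ ranges over $S$, this last vector ranges over a semilinear set.

In the last two rules, the new type is determined by the old types, and by $R$ and $j_0$ in the third. By translation invariance, any trees of the given types can be combined.

A semilinear set is the set of sums of the words of a regular language over the signed unit vectors. Hence the rules form a context-free grammar with the types as nonterminals, and the vectors of each type are the sums of the words it generates. By Parikh's theorem [19], they form a semilinear set. Adding an arbitrary root label to all components, and taking a finite union over the relevant types, gives $T(\tau)$. ∎

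### 5.3 Local Constraints

Order $\mathbb N^d$ first by coordinate sum and then lexicographically. This order $\prec$ is preserved by translations, and its initial segments
$$F(v)=\{n\in\mathbb N^d\mid n\prec v\},\qquad F[v]=F(v)\cup\{v\}$$
are finite. The set of *forks* at $v$ is
$$\Phi(v)=\{(x_v,x'_v)\mid x,x'\in\mathsf X,\ x|_{F(v)}=x'|_{F(v)}\}.$$

For $h\in\mathbb N^d$ we have $h+F(v)\subset F(h+v)$, and so $\Phi(h+v)\subset\Phi(v)$. For each pair $(b,b')\in B^2$, the set $\{v\mid(b,b')\notin\Phi(v)\}$ is thus upward closed in the coordinatewise order. By Dickson's lemma, it has finitely many minimal elements. Let $M$ be the finite set of these minimal elements, over all pairs.

**Proposition 1.** *A pattern $t:F[v]\to B$ is in $\mathcal B(\mathsf X)$ if and only if both of the following hold.*

- **(L)** *For all $g\in M$ and $h\in\mathbb N^d$ with $h+g\preceq v$, the restriction of $t$ to $h+F[g]$ is in $\mathcal B(\mathsf X)$.*
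- **(T)** *For all $1\le r<k$, all $\tau\subset B^r$ and all $\bar n\in T(\tau)\cap F[v]^r$, we have $(t_{n_1},\dots,t_{n_r})\in\tau$.*

*Proof.* Both conditions are necessary. We prove that they are sufficient by induction on $v$. They pass to smaller initial segments, so there is $z\in\mathsf Z$ such that $x=\pi(z)$ agrees with $t$ on $F(v)$. For $v=0$, any $z$ will do.

First, we claim that $(x_v,t_v)\in\Phi(v)$. If not, write $v=h+g$ with $h\in\mathbb N^d$, $g\in M$ and $(x_v,t_v)\notin\Phi(g)$. The restrictions of $x$ and $t$ to $h+F[g]$ are both in $\mathcal B(\mathsf X)$, the latter by (L). They agree on $h+F(g)$. Translating by $-h$ gives $(x_v,t_v)\in\Phi(g)$, a contradiction.

So there are $w,w'\in\mathsf Z$ whose projections agree on $F(v)$ and satisfy $\pi(w_v)=x_v$ and $\pi(w'_v)=t_v$. For every cell $n\in\mathbb Z^d$, define
$$u_n(a_1,\dots,a_k)=U(z_n,w_n,w'_n;a_1,\dots,a_k).$$
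Since $z,w,w'$ are solutions and all value sets are closed, this is an operation of $\mathcal I$. Through the labels, it is also an operation of every tree. Its essential property is the following.

(∗) *If $n\in F[v]$ and $\pi(a_i)=t_n$ for all but at most one $i$, then $\pi(u_n(a_1,\dots,a_k))=t_n$.*

Indeed, for $n\in F(v)$ the first three arguments project to a triple $(t_n,b,b)$. For $n=v$ they project to $(x_v,x_v,t_v)$. In both cases (1) applies.

A solution of a tree is *correct* at a variable with label $n\in F[v]$ if its value there projects to $t_n$. For every set $J$ of such variables, some solution is correct on all of $J$. For $|J|<k$, this follows from (T). For larger $J$, choose $k$ of its elements. By induction on $|J|$, for each of them there is a solution that is correct on the rest of $J$. Applying $u$ to these $k$ solutions gives one that is correct on $J$, by (∗). Thus every tree has a *correct solution*, meaning one that is correct at all variables with labels in $F[v]$.

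Now fix a cell $n$. For each tree with a root labeled $n$, consider the nonempty set of root values of its correct solutions. Identifying the roots of two trees intersects these sets. As $C_0$ is finite, there is a smallest such set $D_n$, attained by some tree $\mathcal T_n$. The tree with one variable shows that $\pi(D_n)=\{t_n\}$ for $n\in F[v]$. For a clause $c$ with scope $\bar n$, put
$$D_c=A_c\cap(D_{n_1}\times\dots\times D_{n_r}).$$

The family $D$ is consistent. To see this, attach a copy of $\mathcal T_{n_i}$ to the $i$th variable of a copy of $c$, for every $i$. In a correct solution of the resulting tree, $c$ takes a value in $D_c$. By the minimality of $D_{n_i}$, every element of $D_{n_i}$ occurs as the $i$th entry of such a value.

The sets $D_n$ are absorbing. Take $k-1$ correct solutions of $\mathcal T_n$ with any prescribed root values in $D_n$, and one solution induced by a configuration of $\mathsf Z$ with any prescribed letter of $C_0$ at $n$. By (∗), applying $u$ to them in any order gives a correct solution. It follows coordinatewise that the sets $D_c$ are absorbing too.

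By Lemmas 4 and 5, every finite subinstance of $\mathcal I$ has a solution in $D$. By compactness, so does $\mathcal I$. This solution is a configuration of $\mathsf Z$ whose projection extends $t$. ∎

**Theorem 2.** *If $\Gamma$ has few subpowers, then every $\Gamma$-formula defines a $U$-semilinear subshift.*

*Proof.* We first show that $\mathsf X=\pi(\mathsf Z)$ is $U$-semilinear. For each $g\in M$, impose the constraint that every translate of $F[g]$ carries a pattern of $\mathcal B(\mathsf X)$. Also impose the constraints $(\tau,T(\tau))$ for all closed relations $\tau$ of arity less than $k$. These are finitely many constraints with closed relations, and $\mathsf X$ satisfies them.

Conversely, if $x$ satisfies them, then by Proposition 1 every translate of $x$ restricts on every $F[v]$ to a pattern of $\mathcal B(\mathsf X)$. Every finite set has a translate inside some $F[v]$, so $x\in\mathsf X$.

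The empty subshift is defined by the empty unary relation. Hence the $U$-semilinear subshifts are closed under existential quantification. By Lemma 2, they are also closed under universal quantification, and we can remove the quantifiers one by one. ∎

This proves that 1 implies 2 in Theorem 1. It also bounds the complexity of all levels of the hierarchy.

**Corollary 1.** *Let $\Gamma$ have few subpowers, and let $\psi$ be a fixed $\Gamma$-formula with any quantifier prefix. Whether a pattern with domain in $[0,N]^d$ belongs to $\mathcal B(\mathsf X_\psi)$ can be decided in time polynomial in $N$.*

*Proof.* We may assume that $\mathsf X_\psi$ is nonempty. By Theorem 2, Proposition 1 applies to it, with $\pi$ the identity. The cube lies in a segment $F[v]$ with $O(N^d)$ cells. The pattern is in the language if and only if it extends to a pattern on $F[v]$ that satisfies (L) and (T).

Membership in a fixed semilinear set can be tested in polynomial time, so these conditions can be listed in polynomial time. They form a constraint problem over a fixed finite set of closed relations and singletons. As $U$ is a parallelogram operation, (A1) and (A2) apply. ∎

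## 6 Other Hierarchies

We now consider the remaining languages, and complete the proof of Theorem 1.

**Theorem 3.** *If $\Gamma$ does not have few subpowers, then some local existential $\Gamma$-formula defines a subshift that does not have bounded arity.*

*Proof.* Let $\Gamma^*$ be $\Gamma$ with all singleton unary relations added. It does not have few subpowers either. By (A3), its algebra of polymorphisms generates a variety that is not congruence modular. The free algebra $F$ of this variety on four generators is a subalgebra of $A^{A^4}$. In the notation of (A4), put $\delta=\gamma\vee(\alpha\wedge\beta)$. Then $\delta\subset\beta$ and $(g_1,g_4)\notin\delta$.

Define a relation $R\subset F^3$ by
$$R(z,s,s')\iff\exists e,e'\in F:\quad e\mathrel\beta z,\quad e\mathrel\delta e',\quad e\mathrel\alpha s,\quad e'\mathrel\alpha s'.$$
It is symmetric in $s$ and $s'$. It acts as a switch, which is on for $z=g_1$ and off for $z=g_2$, in the following sense.

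- (a) $R(g_2,s,s')$ holds for all $s,s'\in\{g_1,g_4\}$. The witnesses can be chosen from $\{g_2,g_3\}$.
- (b) $R(g_1,s,s)$ holds for $s\in\{g_1,g_4\}$, with $e=e'=s$.
- (c) There is no chain $g_1=s_0,s_1,\dots,s_j=g_4$ with $R(g_1,s_i,s_{i+1})$ for all $i$.

For (c), let $e_i,e'_i$ be the witnesses of such a chain. All elements of the sequence $g_1,e_0,e'_0,e_1,e'_1,\dots,e'_{j-1},g_4$ lie in one $\beta$-class. Consecutive elements are related by $\alpha$ or by $\delta$, and hence by $\delta$. This contradicts $(g_1,g_4)\notin\delta$.

By (A5), $R$ is definable from $\Gamma^*$ by equality, conjunction and existential quantification, where an element of $F$ is represented by a tuple over $A$. For each $a\in A$, introduce a free variable $K_a$, which equality constraints force to be a constant configuration. Use equality with $K_a$ in place of the relation $\{a\}$. Let $h$ be the first unit vector. We obtain a local existential $\Gamma$-formula $\psi$ which, when every $K_a$ has the value $a$, expresses
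$$\exists Y\,\forall n\ \big(R(Z(n),Y(n),Y(n+h))\wedge R(Z'(n),Y(n),W(n))\big).$$
Here $Z,Z',W$ and $Y$ are tuples of second-order variables.

For $N\ge1$, define a configuration $x$ as follows. Every $K_a$ has the value $a$. The layer $Z$ is $g_1$ at $0,h,\dots,(N-1)h$ and $g_2$ elsewhere. The layer $Z'$ is $g_1$ at $0$ and $Nh$, and $g_2$ elsewhere. The layer $W$ is $g_4$ at $Nh$ and $g_1$ elsewhere. By (c), we have $x\notin\mathsf X_\psi$.

Now change $Z$ to $g_2$ at a single cell $ih$, where $0\le i<N$. The result is in $\mathsf X_\psi$: by (a) and (b), we can let $Y$ be $g_4$ at $(i+1)h,\dots,Nh$ and $g_1$ elsewhere. Hence every pattern of $x$ with fewer than $N$ cells is in $\mathcal B(\mathsf X_\psi)$. As $N$ was arbitrary, $\mathsf X_\psi$ does not have bounded arity. ∎

Törmä [21] also considers quantifiers that range over a given shift of finite type. Theorem 2 does not extend to arbitrary quantifiers of this kind.

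**Example 3.** The Boolean relation $\neg(a_1\wedge\dots\wedge a_5)$ is closed under the near-unanimity operation of arity six that returns $1$ when at least five arguments are $1$. Let $Y$ range universally over the Ledrappier shift. Require, for all $n$ and all $h\ge1$, that
$$\neg\big(X(n)\wedge X(n+(h,0))\wedge Y(n)\wedge Y(n+(h,0))\wedge Y(n+(0,h))\big).$$
By Example 2, the configuration whose only letters $1$ are at $(0,0)$ and $(h,0)$ is allowed exactly when $h$ is a power of two. For a semilinear subshift, this set of values $h$ would be definable in Presburger arithmetic. So this subshift is not semilinear.

Finally, we have not shown that the elimination is effective. The proof of Theorem 2 uses finite data that it does not compute: the set $C_0$, the cosets $K(E,E')$, the set $M$, and the patterns of $\mathsf X$ on the domains $F[g]$. Thus Corollary 1 gives an algorithm for each formula separately. Projections of group shifts can be computed [6], and we leave open whether the semilinear description can be computed from the formula for every language with few subpowers.
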